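# Minimax estimation of factor loading spaces without moments, with nearly half the sample corrupted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cen, Yan and Cho estimate the loading space of an elliptical factor model with error $p^{(1-\delta)_+}(n^{-1/2}+\varepsilon)+p^{-\delta}$. Here $p^\delta$ is the strength of the weakest factor and $\varepsilon$ is the fraction of anomalies. We show that the minimax rate in their model is
$$p^{(1-\delta)/2}n^{-1/2}+p^{-\delta/2}\varepsilon+p^{-\delta}.$$
A tuning-free estimator attains this rate for every $\varepsilon$ bounded away from $1/2$, also when $p\gg n$. For a fixed number of factors, a polynomial-time estimator attains it with $\sqrt\varepsilon$ in place of $\varepsilon$. That estimator is minimax optimal whenever the number of anomalies is $O(p)$, and it is consistent whenever consistency is possible. Its main step is a semidefinite program on Plücker coordinates, whose guarantee is deterministic and also covers non-elliptical, serially dependent data.

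## 1. Introduction

### 1.1 The model

Let $1\le r<p$, with $r$ known. For $t\in[n]$ let
$$y_t=Af_t+e_t,\qquad f_t\sim N(0,I_r),\quad e_t\sim N(0,\Psi),\qquad A^\top A\succeq\lambda I_r,\quad \Psi\preceq I_p,$$
where all $f_t$ and $e_t$ are independent. We observe $x_1,\dots,x_n\in\mathbb R^p$ such that
$$x_t=s_ty_t\ \text{ with } s_t\ne0,\quad\text{for all but at most }\varepsilon n\text{ indices }t. \tag{1}$$
The scalars $s_t$, the exceptional indices and the anomalies are arbitrary, and may depend on the whole sample. In particular, $x_t$ need not have any moment. There is no upper bound on $\|A\|$, so the factor strengths may be arbitrarily unequal.

The target is $S=\operatorname{range}(A)$. Write $P_U$ for the orthogonal projector onto $U$, $\|\cdot\|$ for the operator norm and $\sigma_j$ for the $j$th singular value. For $r$-dimensional subspaces put
$$\operatorname{dist}(U,V)=\|P_U-P_V\|=\|P_{U^\perp}P_V\|.$$
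This is the sine of the largest principal angle. The Frobenius loss of [1] lies between $\operatorname{dist}$ and $\sqrt{2r}\operatorname{dist}$.

Assumptions 1–4 of [1] are a special case of (1). In their notation, take $n=T$, $\varepsilon=\overline{\mathcal T}/T$, $s_t=\sqrt{C_\epsilon}\,\zeta_t/\|\mathbf u_t\|$ and $\lambda=c_\lambda p^\delta/C_\epsilon$.

### 1.2 Previous results

Theorem 1 of Cen, Yan and Cho [1] gives their divide-and-conquer (DC) estimator the rate
$$O_P\big(p^{(1-\delta)_+}(n^{-1/2}+\varepsilon)+p^{-\delta}\big). \tag{2}$$
The other closest results cover parts of the model.

- **No anomalies.** He, Kong, Yu and Zhang [2] obtain $n^{-1/2}+p^{-1}$ for elliptical data with $\delta=1$. In the Gaussian spiked model the minimax rate is $\sqrt{p/(n\lambda)}$ [3].
- **Elliptical data, $n\gtrsim p$, small $\varepsilon$.** The matrix depth estimator of Chen, Gao and Ren [4] has scatter error $\sqrt{p/n}+\varepsilon$ under Huber contamination. It is not known to be efficiently computable. Affine equivariance and a relative perturbation bound turn this into the rate of our Theorem 1, so we do not claim that rate as new in this regime.
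- **Gaussian data, small $\varepsilon$.** The dimension-free covariance bounds of Abdalla–Zhivotovskiy and Minasyan–Zhivotovskiy [5] allow $p\gg n$. Through Davis–Kahan, the sharper one gives $\sqrt{p/(n\lambda)}+n^{-1/2}+\varepsilon+1/\lambda$ when the factor strengths are comparable. Its contamination term does not decrease with $\lambda$.
- **Polynomial time.** Novikov [6] treats elliptical data with small $\varepsilon$ and $n\gtrsim p^2/\varepsilon^2$. He requires effective rank $\gtrsim\log p$, which excludes pervasive factors. Chen, Ma and Fattahi [7] obtain error of order $\sqrt{p/\lambda}$ under Gaussian noise, with no decay in $n$. Steinhardt, Charikar and Valiant [8] give a deterministic spectral-norm guarantee for an approximation of rank $O(r)$. It is stated in terms of the singular values of the unnormalised inliers, so it does not cover arbitrary $s_t$.

### 1.3 New results

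**Theorem 1 (upper bound).** There is an estimator $\hat S$, depending only on the data and $r$, with the following property. For each $\varepsilon_0<1/2$ there is $C=C(\varepsilon_0)$ such that, if $\varepsilon\le\varepsilon_0$, $z\ge1$ and $n\ge C(r+z)$, then with probability at least $1-e^{-z}$,
$$\operatorname{dist}(\hat S,S)\le C\left(\sqrt{\frac{p+z}{n\lambda}}+\frac{\varepsilon}{\sqrt\lambda}+\frac1\lambda\right).$$

**Theorem 2 (lower bound).** Let $p\ge2r$, $\lambda\ge1$ and $0\le\varepsilon<1/2$. Consider the instances of (1) with $s_t=1$, $A^\top A=\lambda I_r$, $\frac12I\preceq\Psi\preceq I$, and anomaly locations independent of the clean data. There is an absolute constant $c>0$ such that every estimator, on one of these instances, has error at least
$$c\min\left\{1,\ \sqrt{\frac p{n\lambda}}+\frac\varepsilon{\sqrt\lambda}+\frac1\lambda\right\}$$
with probability at least $1/4$.

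**Theorem 3 (polynomial time).** Fix $r$ and $\varepsilon_0<1/2$. There are a constant $C=C(r,\varepsilon_0)$ and a polynomial-time estimator $\tilde S$, which is given $\varepsilon$ and $z$, with the following property. If $\varepsilon\le\varepsilon_0$, $z\ge1$ and $n\ge Cz$, then with probability at least $1-e^{-z}$,
$$\operatorname{dist}(\tilde S,S)\le C\left(\sqrt{\frac{p+z}{n\lambda}}+\sqrt{\frac\varepsilon\lambda}+\frac1\lambda\right).$$

As usual, we count semidefinite programs and eigenproblems of polynomial size as polynomial-time operations and ignore round-off.

For $\lambda\asymp p^\delta$ the comparison is as follows. Every bound also contains the term $p^{-\delta}$.

| | Sampling term | Anomaly term | Sufficient for consistency, $\delta\le1$ |
|---|---|---|---|
| DC [1] | $p^{(1-\delta)_+}/\sqrt n$ | $p^{(1-\delta)_+}\varepsilon$ | $n\gg p^{2-2\delta}$, $\varepsilon\ll p^{\delta-1}$ |
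| Theorem 3 | $p^{(1-\delta)/2}/\sqrt n$ | $p^{-\delta/2}\sqrt\varepsilon$ | $n\gg p^{1-\delta}$, $\varepsilon\le\varepsilon_0$ |
| Theorem 1 (optimal) | $p^{(1-\delta)/2}/\sqrt n$ | $p^{-\delta/2}\varepsilon$ | $n\gg p^{1-\delta}$, $\varepsilon\le\varepsilon_0$ |

Since $2\sqrt{\varepsilon/\lambda}\le\varepsilon+1/\lambda$, Theorem 3 is never worse than (2). It is minimax optimal when $\varepsilon\lesssim p/n+1/\lambda$ and when $\varepsilon\asymp1$. For example, with pervasive factors and $n\lesssim p$, corrupting 49% of the sample leaves the rate $n^{-1/2}$ unchanged. Section 6 shows that DC itself cannot attain these rates.

Both upper bounds rest on a deterministic result.

**Theorem 4.** Suppose that $x_t=s_t(Af_t+e_t)$ with $s_t\ne0$ for all $t$ in some set $G\subset[n]$, where $A$ has rank $r$ and range $S$. Suppose that, for some $\gamma,\eta,L,\rho>0$:

- **(D1)** for every unit $h\in\mathbb R^r$, at least $(\frac12+2\gamma)n$ indices $t\in G$ satisfy $|h^\top f_t|\ge\eta$;
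- **(D2)** $\frac1n\sum_{t\in G}f_tf_t^\top\preceq L^2I$;
- **(D3)** $\frac1n\sum_{t\in G}e_te_t^\top\preceq\rho^2\sigma_r(A)^2I$.

Then:

(a) $\operatorname{dist}(\hat S,S)\le4\rho/(\eta\sqrt\gamma)$.

(b) One semidefinite program of size $(np)^{O(r)}$, given only the data, $r$ and $\gamma$, yields an $r$-dimensional subspace $S_0$ with $\operatorname{dist}(S_0,S)\le C(r,\gamma,\eta,L)\,\rho$.

### 1.4 Results quoted without proof

**(F1)** For $n$ i.i.d. observations and a class of sets of VC dimension $V$, with probability at least $1-e^{-z}$ all empirical frequencies are within $C\sqrt{(V+z)/n}$ of their probabilities. A fixed Boolean combination of half-spaces in $\mathbb R^k$ gives a class with $V=O(k)$. See [9].

**(F2)** A $k\times n$ standard Gaussian matrix has norm at most $\sqrt k+\sqrt n+\sqrt{2z}$ with probability at least $1-e^{-z}$. See [9].

**(F3)** (Diakonikolas, Kane and Pensia [10, Theorem 1.3 and Proposition 1.6].) There are absolute constants $c,C>0$ and a polynomial-time algorithm with the following property. Take $m$ i.i.d. vectors in $\mathbb R^p$ with mean $\mu$ and unknown covariance $\Omega$. An adversary inspects them and replaces at most $\varepsilon'm$ of them. Given the result, $\varepsilon'$ and $z'\ge1$, with $\varepsilon'+z'/m\le c$, the algorithm returns $\hat\mu$ such that, with probability at least $1-e^{-z'}$,
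$$\|\hat\mu-\mu\|\le C\|\Omega\|^{1/2}\big(\sqrt{(p+z')/m}+\sqrt{\varepsilon'}\big).$$

## 2. A tournament of sign tests

For unit vectors $a$ and $w$, say that **$a$ beats $w$** if $|a^\top x_t|>|w^\top x_t|$ for more than $n/2$ indices $t$. Rescaling the observations does not affect this relation, and two vectors cannot beat each other. For an $r$-dimensional subspace $U$ define
$$\operatorname{rad}(U)=\sup\{\sin\phi:\ u\cos\phi+v\sin\phi\text{ beats }u\}.$$
The supremum is over $\phi\in[0,\pi/2]$ and unit vectors $u\in U$, $v\in U^\perp$, with $\sup\emptyset=0$. **Let $\hat S$ be a minimiser of $\operatorname{rad}$.**

Beating is an open condition, so $\operatorname{rad}$ is lower semicontinuous and a minimiser exists. The definition is semialgebraic, so the minimiser can be chosen measurably. Estimation by pairwise tests goes back to Le Cam and Birgé, and median tournaments are due to Lugosi and Mendelson [11]. Here we compare two subspaces through just one pair of principal vectors.

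**Lemma 5.** Let $V$ be an $r$-dimensional subspace and let $d\ge0$. Suppose that $a$ beats $a\cos\phi+b\sin\phi$ for all unit $a\in V$, $b\in V^\perp$ and all $\phi\in(0,\pi/2]$ with $\sin\phi>d$. Then $\operatorname{dist}(\hat S,V)\le d$.

*Proof.* The hypothesis gives $\operatorname{rad}(V)\le d$. Suppose that $\operatorname{dist}(U,V)=\sin\phi>d$. The principal vectors for the largest principal angle are unit vectors $a\in V$ and $u\in U$ with $P_Vu=a\cos\phi$ and $P_Ua=u\cos\phi$. Hence
$$u=a\cos\phi+b\sin\phi,\qquad a=u\cos\phi+v\sin\phi$$
for some unit $b\in V^\perp$ and $v\in U^\perp$. By the first identity, $a$ beats $u$. By the second, $\operatorname{rad}(U)\ge\sin\phi>\operatorname{rad}(V)$. So $U$ is not a minimiser. ∎

### 2.1 Proof of Theorem 4(a)

We first make a reduction that is also used for part (b). By scale invariance we may take $s_t=1$ and $\sigma_r(A)=1$. We may assume $4\rho^2\le\gamma\eta^2$, since otherwise the claims are trivial.

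Replace $f_t$ by $f_t+A^+e_t$ and $e_t$ by $P_{S^\perp}e_t$, where $A^+$ is the pseudoinverse. This leaves $x_t$ unchanged. For unit $h$, the original noise satisfies $\sum_{t\in G}(h^\top A^+e_t)^2\le\rho^2n$. So at most $\gamma n$ indices have $|h^\top A^+e_t|>\eta/2$.

Put $\beta=\frac12+\gamma$, $\eta_1=\eta/2$ and $L_1=L+\rho$. After the replacement,
$$\#\{t\in G:|h^\top f_t|\ge\eta_1\}\ge\beta n\quad\text{for every unit }h, \tag{3}$$
$$\frac1n\sum_{t\in G}f_tf_t^\top\preceq L_1^2I,\qquad e_t\perp S,\qquad\frac1n\sum_{t\in G}e_te_t^\top\preceq\rho^2P_{S^\perp}. \tag{4}$$

Now take unit $a\in S$ and $b\in S^\perp$, and let $\sin\phi>2\rho/(\eta_1\sqrt\gamma)$. Then $\tan(\phi/2)>\rho/(\eta_1\sqrt\gamma)$. Since $\|A^\top a\|\ge1$, (3) gives $|a^\top x_t|\ge\eta_1$ for at least $\beta n$ indices in $G$. By (4), fewer than $\gamma n$ indices in $G$ have $|b^\top x_t|\ge\eta_1\tan(\phi/2)$. Therefore more than $n/2$ indices satisfy
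$$|(a\cos\phi+b\sin\phi)^\top x_t|<\big(\cos\phi+\sin\phi\tan\tfrac\phi2\big)|a^\top x_t|=|a^\top x_t|.$$
Lemma 5 finishes the proof. ∎

### 2.2 A sharp bound for large samples

**Lemma 6.** Let $y\sim N(0,\Sigma)$. Let $a,b$ be orthonormal, with $a^\top\Sigma b=0$ and $V_a:=a^\top\Sigma a>V_b:=b^\top\Sigma b$. For $\phi\in(0,\pi/2]$ put $w=a\cos\phi+b\sin\phi$ and
$$\vartheta=\frac1\pi\arctan\left(\frac{V_a-V_b}{2\sqrt{V_aV_b}}\sin\phi\right),$$
with $\vartheta=1/2$ if $V_b=0$.

(a) $\mathbb P(|a^\top y|>|w^\top y|)=\frac12+\vartheta$.

(b) Suppose also that $\Sigma\succ0$ and that $a,b$ are eigenvectors of $\Sigma$. Let $\Sigma'$ be obtained from $\Sigma$ by the rotation of $\operatorname{span}(a,b)$ that takes $a$ to $w$. Then $\operatorname{TV}(N(0,\Sigma),N(0,\Sigma'))=2\vartheta$.

*Proof.* (a) The case $V_b=0$ is immediate. Otherwise the event is $\{XY>0\}$, where $X=(a-w)^\top y$ and $Y=(a+w)^\top y$. Their covariance is $(V_a-V_b)\sin^2\phi$, and their covariance matrix has determinant $4V_aV_b\sin^2\phi$. Hence their correlation $\varrho$ satisfies $\varrho/\sqrt{1-\varrho^2}=\tan(\pi\vartheta)$. Now use Sheppard's formula $\mathbb P(XY>0)=\frac12+\frac1\pi\arcsin\varrho$.

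(b) The two determinants are equal, and $\Sigma'^{-1}-\Sigma^{-1}=(V_b^{-1}-V_a^{-1})(aa^\top-ww^\top)$. So the first density exceeds the second exactly on the event in (a). By symmetry, that event has probability $\frac12-\vartheta$ under $\Sigma'$. ∎

**Proposition 7.** Let (1) hold with $y_t$ i.i.d. $N(0,\Sigma)$, for any $\Sigma$ with $\kappa:=\sqrt{\lambda_{r+1}(\Sigma)/\lambda_r(\Sigma)}<1$. Let $S_\Sigma$ be the leading $r$-dimensional eigenspace of $\Sigma$. Put $\Delta=C_0\sqrt{(p+z)/n}$, where $C_0$ is a suitable absolute constant. If $\varepsilon+\Delta<1/2$, then with probability at least $1-e^{-z}$,
$$\operatorname{dist}(\hat S,S_\Sigma)\le\frac{2\kappa}{1-\kappa^2}\tan\big(\pi(\varepsilon+\Delta)\big).$$

*Proof.* Each set $\{y:|a^\top y|>|w^\top y|\}$ is a union of two intersections of two half-spaces. By (F1), with probability at least $1-e^{-z}$, the frequencies of all these sets among the $y_t$ are within $\Delta$ of their probabilities. Their frequencies among the $x_t$ are then within $\varepsilon+\Delta$.

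For unit $a\in S_\Sigma$ and $b\in S_\Sigma^\perp$ we have $a^\top\Sigma b=0$ and $V_b\le\kappa^2V_a$. If $\sin\phi$ exceeds the stated bound, then $\vartheta>\varepsilon+\Delta$ in Lemma 6(a), so $a$ beats $w$. Apply Lemma 5. ∎

### 2.3 Proof of Theorem 1

Set $\gamma=(\frac12-\varepsilon_0)/3$.

**Lemma 8.** In model (1), let $\varepsilon\le\varepsilon_0$, $z\geq 1$ and $n\ge C(\varepsilon_0)(r+z)$. With probability at least $1-e^{-z}/2$, conditions (D1)–(D3) hold with
$$\eta=\gamma/2,\qquad L=2,\qquad\rho=\lambda^{-1/2}\big(2+\sqrt{p/n}\big).$$

*Proof.* Let $G$ be the set of uncorrupted indices. We apply (F1) once and (F2) twice, each with $z+2$ in place of $z$.

For unit $h$ we have $\mathbb P(|h^\top f_t|<\eta)\le\gamma/2$. By (F1), uniformly in $h$, at most $\gamma n$ indices have $|h^\top f_t|<\eta$. Since $1-\gamma-\varepsilon_0=\frac12+2\gamma$, (D1) follows.

By (F2), $\|[f_1,\dots,f_n]\|\le2\sqrt n$ and $\|[e_1,\dots,e_n]\|\le2\sqrt n+\sqrt p$. These give (D2) and (D3). ∎

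We may assume $\lambda\ge4$, since otherwise Theorem 1 is trivial. If $\Delta>\gamma$, then $2+\sqrt{p/n}\le C(\varepsilon_0)\sqrt{(p+z)/n}$, and Theorem 4(a) with Lemma 8 gives the result.

If $\Delta\le\gamma$, apply Proposition 7 to $\Sigma=AA^\top+\Psi$. Here $\kappa\le\lambda^{-1/2}\le1/2$ and $\varepsilon+\Delta\le\frac12-2\gamma$. Thus $\cos\pi(\varepsilon+\Delta)\ge4\gamma$, and
$$\operatorname{dist}(\hat S,S_\Sigma)\le\frac{3\pi}{4\gamma}\cdot\frac{\varepsilon+\Delta}{\sqrt\lambda}.$$
Let $V$ be an orthonormal basis matrix of $S_\Sigma$ with $\Sigma V=VD$, where $D\succeq\lambda I$. Then $P_{S^\perp}V=P_{S^\perp}\Psi VD^{-1}$, so $\operatorname{dist}(S_\Sigma,S)\le1/\lambda$. The triangle inequality finishes the proof. ∎

## 3. The semidefinite program: proof of Theorem 4(b)

There are two obstacles: the unknown scales $s_t$ and the unbounded condition number of $A$. We make the scales into variables of the program. We remove the condition number by passing to wedge products of $r$ observations, where the signal has rank one.

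The nested majority constraints below are modelled on Siegel's repeated median [12]. The analysis follows the identifiability-proof method of [13].

### 3.1 The program

Let $\mathcal H=\bigwedge^r\mathbb R^p$, with inner product $\langle u_1\wedge\dots\wedge u_r,\,v_1\wedge\dots\wedge v_r\rangle=\det(u_i^\top v_j)$. Put $N=n^r$ and $\beta=\frac12+\gamma$. For $I=(t_1,\dots,t_r)\in[n]^r$ let
$$\xi_I=x_{t_1}\wedge\dots\wedge x_{t_r}.$$

There is a symmetric matrix variable $Q_J$ on $\mathcal H$ for every word $J$ over $[n]$ of length $0,\dots,r$. For every $I\in[n]^r$ there are also variables $w_I\in\mathbb R$ and $h_I\in\mathcal H$. Write $Jt$ for the word $J$ followed by the letter $t$. The constraints are
$$\operatorname{tr}Q_\emptyset=1,\qquad0\preceq Q_{Jt}\preceq Q_J,\qquad\frac1n\sum_{t=1}^nQ_{Jt}\succeq\beta Q_J\qquad(|J|<r), \tag{5}$$
$$M_I:=\begin{pmatrix}w_I&h_I^\top\\h_I&Q_I\end{pmatrix}\succeq0,\qquad\langle\xi_I,h_I\rangle=\operatorname{tr}Q_I\qquad(I\in[n]^r). \tag{6}$$
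The objective is to minimise
$$\Big\|\frac1N\sum_IR_I\Big\|,\qquad\text{where}\quad R_I=w_I\xi_I\xi_I^\top-\xi_Ih_I^\top-h_I\xi_I^\top+Q_I.$$

We may regard $M_I$ as the second moment matrix of a random pair $(c,\psi)\in\mathbb R\times\mathcal H$. Then
$$R_I=\mathbb E\,(c\xi_I-\psi)(c\xi_I-\psi)^\top\succeq0. \tag{7}$$
If the program is infeasible, output any subspace. Otherwise the minimum is attained: we may set $w_I=0$ when $\xi_I=0$, and by (7) the sublevel sets are then compact.

**Rounding.** Let $\hat\omega$ be a leading unit eigenvector of an optimal $Q_\emptyset$. Define a linear map $Z$ from $\mathcal H$ to $p\times p^{r-1}$ matrices by
$$Z(v_1\wedge\dots\wedge v_r)=\frac1{\sqrt{r!}}\sum_\pi\operatorname{sgn}(\pi)\,v_{\pi(1)}\big(v_{\pi(2)}\otimes\dots\otimes v_{\pi(r)}\big)^\top.$$
It is an isometry for the Frobenius norm. **Let $S_0$ be the span of the $r$ leading left singular vectors of $Z(\hat\omega)$.**

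Multiplying $\xi_I$ by $s\ne0$, and $(w_I,h_I)$ by $(s^{-2},s^{-1})$, preserves the constraints and $R_I$. Thus the set of optimal $Q_\emptyset$ does not depend on the scaling of the $\xi_I$. We may therefore use the reduction (3)–(4).

### 3.2 A feasible solution of small value

Call a word $(t_1,\dots,t_k)$ *good* if, for every $j$, we have $t_j\in G$ and $f_{t_j}$ is at distance at least $\eta_1$ from $\operatorname{span}(f_{t_1},\dots,f_{t_{j-1}})$. The empty word is good. Every good word of length less than $r$ has at least $\beta n$ good one-letter extensions. To see this, apply (3) with $h$ orthogonal to the factors already chosen.

Let $\mathcal L$ be the set of good words of length $r$. Let $U=[u_1,\dots,u_r]$ be an orthonormal basis of $S$. Put $\omega=u_1\wedge\dots\wedge u_r$ and $d_A=\prod_j\sigma_j(A)$. For $I\in\mathcal L$,
$$|\langle\xi_I,\omega\rangle|=|\det(U^\top A)|\cdot|\det[f_{t_1},\dots,f_{t_r}]|\ge d_A\eta_1^r. \tag{8}$$
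For such $I$ define $\nu_I=\xi_I/\langle\xi_I,\omega\rangle-\omega$, which is orthogonal to $\omega$.

**Lemma 9.** We have $\big\|\frac1N\sum_{I\in\mathcal L}\nu_I\nu_I^\top\big\|\le\tau^2$, where $\tau^2:=r!\,(2L_1^2/\eta_1^2)^r\rho^2/L_1^2$.

*Proof.* By (4),
$$\frac1n\sum_{t\in G}x_tx_t^\top\preceq\Lambda:=2L_1^2AA^\top+2\rho^2P_{S^\perp}.$$
The map $M\mapsto\bigwedge^rM$ is monotone on positive semidefinite matrices, because it is a restriction of $M^{\otimes r}$. By the Cauchy–Binet formula,
$$\frac1N\sum_{I\in G^r}\xi_I\xi_I^\top=r!\,{\textstyle\bigwedge^r}\Big(\frac1n\sum_{t\in G}x_tx_t^\top\Big)\preceq r!\,{\textstyle\bigwedge^r}\Lambda.$$
The eigenvalues of $\bigwedge^r\Lambda$ are the products of $r$ eigenvalues of $\Lambda$ with distinct indices. The vector $\omega$ is an eigenvector, with eigenvalue $(2L_1^2)^rd_A^2$. Since $\sigma_r(A)=1$ and $\rho\le L_1$, all eigenvalues on $\omega^\perp$ are at most $(2L_1^2)^rd_A^2\rho^2/L_1^2$.

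For $v\perp\omega$ and $I\in\mathcal L$, (8) gives $\langle\nu_I,v\rangle^2\le\langle\xi_I,v\rangle^2/(d_A^2\eta_1^{2r})$. Summing over $I$ proves the lemma. ∎

The factor $d_A^2$ has cancelled, so the condition number of $A$ plays no role.

From now on, rescale so that $\xi_I=\omega+\nu_I$ for $I\in\mathcal L$. Set $Q_J=\omega\omega^\top$ for good words $J$, set $(w_I,h_I)=(1,\omega)$ for $I\in\mathcal L$, and set all other variables to zero. This satisfies (5) and (6). It has $R_I=\nu_I\nu_I^\top$ on $\mathcal L$ and $R_I=0$ elsewhere. Hence the optimal value is at most $\tau^2$.

### 3.3 Every optimal solution identifies $\omega$

Fix an optimal solution. Put $Q=Q_\emptyset$, $q=\omega^\top Q\omega\le1$ and $\alpha=(2\gamma)^r$. We may assume $\tau^2\le\alpha/4$, since otherwise the claim is trivial.

**Step 1: overlap with the good words.** A good word $J$ with $|J|<r$ has at most $(1-\beta)n$ extensions that are not good. By (5),
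$$\frac1n\sum_{t:\,Jt\text{ good}}Q_{Jt}\succeq\big(\beta-(1-\beta)\big)Q_J=2\gamma Q_J.$$
By induction on the length,
$$\frac1N\sum_{I\in\mathcal L}Q_I\succeq\alpha Q. \tag{9}$$
Also $Q_I\preceq Q$ for every $I$.

**Step 2: $Q$ is large in the direction $\omega$.** Let $I\in\mathcal L$ and take $(c,\psi)$ as in (7). Since $\langle\xi_I,\omega\rangle=1$, we have $c=\langle\psi,\omega\rangle+\langle c\xi_I-\psi,\omega\rangle$. Taking $L^2$ norms gives
$$\sqrt{w_I}\le\sqrt q+\sqrt{\omega^\top R_I\omega}. \tag{10}$$
By (6) and Cauchy–Schwarz,
$$\operatorname{tr}Q_I=\mathbb E[c\langle\psi,\xi_I\rangle]\le\sqrt{w_I}\sqrt{\xi_I^\top Q\xi_I}\le\Big(\sqrt q+\sqrt{\omega^\top R_I\omega}\Big)\Big(\sqrt q+\sqrt{\nu_I^\top Q\nu_I}\Big).$$
Optimality gives $\frac1N\sum_{I\in\mathcal L}\omega^\top R_I\omega\le\tau^2$. Lemma 9 and $\operatorname{tr}Q=1$ give $\frac1N\sum_{I\in\mathcal L}\nu_I^\top Q\nu_I\le\tau^2$. Sum the last display over $\mathcal L$, and use (9), Cauchy–Schwarz and Minkowski's inequality. This yields $\alpha\le(\sqrt q+\tau)^2$, so
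$$q\ge\alpha/4. \tag{11}$$

**Step 3: $Q$ is small in every direction orthogonal to $\omega$.** Let $v\perp\omega$ be a unit vector. At most $\tau^2N$ words $I\in\mathcal L$ have $\omega^\top R_I\omega>1$. For these we use the bound $v^\top Q_Iv\le1$.

For the other words in $\mathcal L$, (10) gives $w_I\le4$. Since $\langle\psi,v\rangle=c\langle\nu_I,v\rangle-\langle c\xi_I-\psi,v\rangle$, we get
$$v^\top Q_Iv\le8\langle\nu_I,v\rangle^2+2v^\top R_Iv.$$
Summing over $\mathcal L$ and using (9),
$$\alpha\,v^\top Qv\le\tau^2+8\tau^2+2\tau^2=11\tau^2. \tag{12}$$

**Step 4: rounding.** By (11), $Q\succeq\frac\alpha4\hat\omega\hat\omega^\top$. With (12), this gives $\langle\hat\omega,v\rangle^2\le44\tau^2/\alpha^2$ for every unit $v\perp\omega$. After choosing the sign of $\hat\omega$, we have $\|\hat\omega-\omega\|\le10\tau/\alpha$.

The matrix $Z(\omega)$ has rank $r$ and satisfies $Z(\omega)Z(\omega)^\top=P_S/r$. Hence
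$$\frac{\operatorname{dist}(S_0,S)}{\sqrt r}=\|P_{S_0^\perp}Z(\omega)\|\le\sigma_{r+1}(Z(\hat\omega))+\|Z(\hat\omega)-Z(\omega)\|\le2\|\hat\omega-\omega\|.$$
Thus $\operatorname{dist}(S_0,S)\le20\sqrt r\,\tau/\alpha$. Since $\rho$ was assumed bounded in terms of $\gamma$ and $\eta$, this is at most $C(r,\gamma,\eta,L)\rho$. ∎

### 3.4 Dependent and non-elliptical data

The concluding section of [1] raises the question of robustness to serial dependence and non-ellipticity. For our estimators, Theorem 4 gives the following answer.

**Corollary 10.** Fix $r$ and $\varepsilon_0<1/2$. Let $(f_t)$ be a fixed stationary ergodic process with $\mathbb P(h^\top f_1=0)=0$ for every $h\ne0$. Let the noise be arbitrary subject to $\|[e_1,\dots,e_n]\|=O_P(\sqrt n+\sqrt p)$. Suppose that $A^\top A\succeq\lambda I$ and that (1) holds with $\varepsilon\le\varepsilon_0$. Then, as $n\to\infty$, both $\hat S$ and $S_0$ (run with $\gamma=(\frac12-\varepsilon_0)/3$) have error
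$$O_P\big(\lambda^{-1/2}(1+\sqrt{p/n})\big).$$

*Proof.* Choose $L$ with $\mathbb P(\|f_1\|>L)<\gamma/3$. Choose $\eta>0$ with $\sup_{\|h\|=1}\mathbb P(|h^\top f_1|\le2\eta)<\gamma/3$. Such an $\eta$ exists: otherwise compactness and Fatou's lemma would give a unit $h$ with $\mathbb P(h^\top f_1=0)>0$.

Let $G$ consist of the uncorrupted indices with $\|f_t\|\le L$, so that (D2) holds. The ergodic theorem, applied on a finite $\eta/L$-net of the unit sphere, gives (D1) with probability tending to one. Condition (D3) holds with $\rho$ of the stated order. ∎

By Theorem 2, this rate is optimal when $n\lesssim p$.

## 4. Refinement: proof of Theorem 3

When $n\gg p$ and $\varepsilon$ is small, we improve $S_0$ by averaging. As in [1], we use the spans of disjoint blocks of $r$ observations. We write these spans in a linear chart determined by $S_0$. A related reduction of rank-one Gaussian PCA to mean estimation appears in [14].

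Let $U$ be an orthonormal basis matrix of $S$, and let $\Sigma=AA^\top+\Psi$. Call $W\in\mathbb R^{p\times r}$ an *anchor* if $\|W\|\le2$ and $\sigma_r(W^\top U)\ge1/2$. For an anchor put
$$\Gamma=W^\top\Sigma W\succeq\tfrac\lambda4I,\qquad B_W=\Sigma W\Gamma^{-1}.$$
Since $W^\top B_W=I$ and $P_{S^\perp}B_W=P_{S^\perp}\Psi W\Gamma^{-1}$,
$$\sigma_r(B_W)\ge\tfrac12,\qquad\|P_{S^\perp}B_W\|\le8/\lambda. \tag{13}$$

**Lemma 11.** Fix an anchor $W$ and let $Y=[y_1,\dots,y_r]$. Each column of $Y(W^\top Y)^{-1}-B_W$ has the law of $\zeta/|g|$. Here $g\sim N(0,1)$, and $\zeta$ is an independent centred Gaussian vector with $\|\operatorname{Cov}\zeta\|\le100/\lambda$.

*Proof.* Gaussian regression gives $Y=B_WW^\top Y+\mathcal E$, where $\mathcal E$ is independent of $W^\top Y$ and has i.i.d. $N(0,\Omega)$ columns. The regression residual has the smallest covariance among residuals of linear predictors.

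Compare it with the predictor $B_0=U(W^\top U)^{-1}$. The residual of $B_0$ is $(I-B_0W^\top)y_t=(I-B_0W^\top)e_t$, and $\|I-B_0W^\top\|\le5$. Hence $\|\Omega\|\le25$.

Write $W^\top Y=\Gamma^{1/2}H$, where $H$ is a standard Gaussian $r\times r$ matrix. Let $k$ be a column of $\Gamma^{-1/2}$, so that $\|k\|^2\le4/\lambda$. The corresponding error column is $\mathcal EH^{-1}k$. Given $H$, its law is $N(0,\|H^{-1}k\|^2\Omega)$.

By rotation invariance, $\|k\|/\|H^{-1}k\|$ has the law of the distance from the first row of $H$ to the span of the other rows. This is the law of $|g|$. ∎

These errors have Cauchy tails. A coordinatewise median removes the tails at no dimension-dependent cost in operator norm.

**Lemma 12.** Let $\zeta_1,\dots,\zeta_5\sim N(0,\Omega)$ and $g_1,\dots,g_5\sim N(0,1)$ be independent. The coordinatewise median $M$ of the five vectors $\zeta_i/|g_i|$ has mean zero and satisfies $\|\operatorname{Cov}M\|\le C\|\Omega\|$, with $C$ absolute.

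*Proof.* Discard coordinates of variance zero, and write $\Omega=DKD$ with $D$ positive diagonal and $K$ a correlation matrix. Condition on $g=(g_1,\dots,g_5)$ and put $\Phi(v)=\operatorname{med}_i(v_i/|g_i|)$ for $v\in\mathbb R^5$. Then $M_j=D_{jj}\Phi(v^{(j)})$, where the $v^{(j)}$ are jointly Gaussian with $\mathbb E\,v^{(j)}v^{(k)\top}=K_{jk}I_5$.

The function $\Phi$ is odd and square integrable. Let $a_\ell\ge0$ be the squared norm of its Hermite component of degree $\ell$. Mehler's formula gives
$$\mathbb E[MM^\top\mid g]=\sum_{\ell\ge1}a_\ell\,DK^{\circ\ell}D=\sum_{\ell\ge1}a_\ell\;\Omega\circ K^{\circ(\ell-1)},$$
where $\circ$ is the entrywise product. Each $K^{\circ(\ell-1)}$ is positive semidefinite with unit diagonal. The Schur product theorem, applied to $\|\Omega\|I-\Omega$, gives $\Omega\circ K^{\circ(\ell-1)}\preceq\|\Omega\|I$.

Finally, $\mathbb E\sum_\ell a_\ell$ is the second moment of the median of five independent standard Cauchy variables. It is finite, because that median exceeds $u$ in absolute value with probability $O(u^{-3})$. The mean of $M$ is zero by symmetry. ∎

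**The estimator.** Put $\chi=\sqrt{(p+z)/n}+\sqrt\varepsilon$, and let $c_1=c_1(r)\le1$ be a small constant.

1. Compute $S_0$ with $\gamma=(\frac12-\varepsilon_0)/3$. If $\chi>c_1$, output $S_0$.
2. Otherwise take an orthonormal basis matrix of $S_0$. Round each entry to the nearest multiple of $1/(2\sqrt{pr})$, and call the result $W$.
3. Form $m=\lfloor n/(5r)\rfloor$ disjoint groups, each made of five blocks of $r$ observations. For each block $X$ compute $X(W^\top X)^{-1}$, or zero if the inverse does not exist. Take the entrywise median within each group.
4. Apply (F3) to each of the $r$ columns of these $m$ medians, with $\varepsilon'=10r\varepsilon$ and $z'=z+17pr^2+\log(2r)$. Call the resulting matrix $\hat B_W$. Output its range, or any $r$-dimensional subspace if its rank is less than $r$.

**Analysis.** If $\chi>c_1$, Theorem 4(b) and Lemma 8 bound the error by $C\lambda^{-1/2}(2+\sqrt{p/n})\le C'\chi/\sqrt\lambda$, as required.

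Now let $\chi\le c_1$, so that $p\le n$. We may assume that $\lambda$ exceeds a large constant, since otherwise the theorem is trivial. Then $\operatorname{dist}(S_0,S)\le1/2$ with probability at least $1-e^{-z}/2$. Rounding changes the basis by at most $1/4$ in Frobenius norm. Since $\sqrt3/2-1/4>1/2$, the rounded matrix $W$ is an anchor on this event.

Because $W$ depends on the data, we analyse Steps 3–4 simultaneously for the deterministic set $\mathcal W$ of all anchors on the rounding lattice. For $W\in\mathcal W$, the integer matrix $2\sqrt{pr}\,W$ has squared Frobenius norm at most $16pr^2$. Hence
$$|\mathcal W|\le e^{16pr^2}\Big(\sum_{k\in\mathbb Z}e^{-k^2}\Big)^{pr}\le e^{17pr^2}.$$

Fix $W\in\mathcal W$. The matrix $X(W^\top X)^{-1}$ is unchanged when the columns of $X$ are rescaled. So the observed medians agree with those computed from the $y_t$, except in at most $\varepsilon n\le\varepsilon'm$ groups.

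By Lemmas 11 and 12, the medians computed from the $y_t$ are i.i.d. with mean $B_W$, and each of their columns has covariance of norm at most $C/\lambda$. For small $c_1$, the condition of (F3) holds. A union bound over the $r$ columns and over $\mathcal W$ shows that, with probability at least $1-e^{-z}/2$,
$$\max_{W\in\mathcal W}\|\hat B_W-B_W\|\le C(r)\,\chi/\sqrt\lambda\le\tfrac14.$$
On the intersection of the two events, (13) gives $\sigma_r(\hat B_W)\ge1/4$ and
$$\operatorname{dist}(\tilde S,S)\le\frac{\|P_{S^\perp}\hat B_W\|}{\sigma_r(\hat B_W)}\le\frac{32}\lambda+\frac{4C(r)\,\chi}{\sqrt\lambda}.\qquad∎$$

## 5. Lower bounds

### Proof of Theorem 2

Fix orthonormal vectors $a_1,\dots,a_r$ and write $a=a_r$. For a unit vector $u$ orthogonal to $a_1,\dots,a_{r-1}$, put
$$S_u=\operatorname{span}(a_1,\dots,a_{r-1},u),\qquad\mathsf P_u=N(0,I+\lambda P_{S_u}).$$
Below, $u=a\cos\phi+b\sin\phi$ for a unit vector $b\perp S_a$, so that $\operatorname{dist}(S_a,S_u)=\sin\phi$. It suffices to treat the three terms separately.

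**The term $1/\lambda$.** Take $\sin\phi=1/(4\lambda)$, and set
$$\Psi_0=\tfrac34I,\qquad\Psi_1=\tfrac34I+\lambda(aa^\top-uu^\top).$$
Both matrices lie between $\frac12I$ and $I$, and $\lambda P_{S_a}+\Psi_0=\lambda P_{S_u}+\Psi_1$. The two models produce the same data law. Under one of them, the error is at least $1/(8\lambda)$ with probability at least $1/2$.

**The term $\varepsilon/\sqrt\lambda$.** We use the two-point mixture argument of [4]. Let $\varepsilon>0$ and $\sin\phi=\varepsilon/(4\sqrt\lambda)$. Lemma 6(b) gives
$$v:=\operatorname{TV}(\mathsf P_a,\mathsf P_u)\le\frac{\sqrt\lambda\sin\phi}\pi\le\frac\varepsilon{12}.$$
Select each index independently with probability $v/(1+v)$. Under $\mathsf P_a$, replace the selected observations by draws from $(\mathsf P_u-\mathsf P_a)_+/v$. Under $\mathsf P_u$, use $(\mathsf P_a-\mathsf P_u)_+/v$. In both cases the result is an i.i.d. sample from $\max(\mathsf P_a,\mathsf P_u)/(1+v)$.

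To respect the budget, make no replacements if more than $\varepsilon n$ indices are selected. By Markov's inequality this has probability at most $1/12$. The two data laws are therefore within total variation distance $1/6$. Under one of them, the error is at least $\varepsilon/(8\sqrt\lambda)$ with probability at least $5/12$.

**The sampling term.** This part is standard [3]. Put $d=p-r\ge p/2$ and $\sin\phi=\frac1{10}\min\{1,\sqrt{d/(n\lambda)}\}$. By the Varshamov–Gilbert bound, $S_a^\perp$ contains at least $\max(2,e^{d/8})$ unit vectors $b_j$ at mutual distance at least $1$. The corresponding subspaces $S_{u_j}$ have mutual distances between $\sin\phi/\sqrt2$ and $2\sin\phi$. Moreover,
$$\operatorname{KL}\big(\mathsf P_{u_j}^{\otimes n}\,\|\,\mathsf P_{u_k}^{\otimes n}\big)=\frac{n\lambda^2}{2(1+\lambda)}\operatorname{dist}(S_{u_j},S_{u_k})^2\le\frac d{50}.$$
Use Fano's inequality if $d\ge16$, and Pinsker's inequality for two hypotheses if $d<16$. Under some hypothesis, the error is at least $\sin\phi/(2\sqrt2)$ with probability at least $1/4$. ∎

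### The constant in Proposition 7

For fixed $p$ and $n\to\infty$, the bound of Proposition 7, capped at one, is optimal within a factor of two. This holds for every positive spectrum with $\kappa<1$ and every $0<\varepsilon<1/2$.

To see this, rotate $\Sigma$ by $\phi\in(0,\pi/2]$ in the plane of its $r$th and $(r+1)$th eigenvectors. If $\sin\phi<\frac{2\kappa}{1-\kappa^2}\tan(\pi\varepsilon)$, then by Lemma 6(b) each of the two Gaussian laws is at total variation distance less than $\varepsilon$ from their average. By maximal coupling, an adversary can turn either sample into a sample from the average law. It stays within its budget with probability tending to one. So under one of the two laws, any estimator errs by at least $\frac12\sin\phi$ with probability at least $\frac12-o(1)$.

## 6. The DC estimator does not attain these rates

The DC estimator with block size $\ell\ge r$ averages rank-$\ell$ projectors onto the spans of $m=\lfloor n/\ell\rfloor$ blocks. It returns the leading $r$-dimensional eigenspace $\hat S_{\rm DC}$ of the average $\hat P$.

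**Proposition 13.** Let $\Psi=I$, $A^\top A=\lambda I_r$ and $p>r+\ell+1$. Let $\varepsilon=k/n$ with $1\le k\le m$.

(a) There are $k$ deterministic anomalies for which
$$\mathbb E\operatorname{dist}(\hat S_{\rm DC},S)^2\ge1-\frac{r(1+\lambda)}{\varepsilon(p-r-\ell-1)}.$$

(b) If $r=\ell=1$, there are $k$ deterministic anomalies for which $\mathbb E\operatorname{dist}(\hat S_{\rm DC},S)\ge\varepsilon/4$, for every $\lambda$.

*Proof.* (a) Replace one observation in each of $k$ blocks by a fixed unit vector $v\perp S$. Then $\lambda_1(\hat P)\ge v^\top\hat Pv\ge k/m\ge\varepsilon\ell$.

Consider a clean block $Y$ with projector $\Pi$. Let $Y_S$ and $Y_\perp$ be its coordinates in $S$ and $S^\perp$, which are independent. The formula for the mean of an inverse Wishart matrix gives
$$\mathbb E\operatorname{tr}(P_S\Pi)\le\mathbb E\operatorname{tr}\big(Y_S(Y_\perp^\top Y_\perp)^{-1}Y_S^\top\big)=\frac{r\ell(1+\lambda)}{p-r-\ell-1}.$$
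The projector of a corrupted block is $vv^\top$ plus the projector onto $\ell-1$ Gaussian vectors in $v^\perp$. The same computation gives the same upper bound for it.

A leading unit eigenvector $\hat u$ of $\hat P$ satisfies $\lambda_1(\hat P)\|P_S\hat u\|^2\le\operatorname{tr}(P_S\hat P)$. Combine this with $\operatorname{dist}(\hat S_{\rm DC},S)^2\ge1-\|P_S\hat u\|^2$.

(b) Let $a$ be a unit vector spanning $S$, and set every anomaly equal to $(a+v)/\sqrt2$. By symmetry of the clean terms, $\mathbb E\,v^\top\hat Pa=\varepsilon/2$. The projector $\hat\Pi$ onto $\hat S_{\rm DC}$ commutes with $\hat P$, so $\hat P=\hat\Pi\hat P+\hat P(I-\hat\Pi)$. Since $\|\hat P\|\le1$, this gives $|v^\top\hat Pa|\le2\operatorname{dist}(\hat S_{\rm DC},S)$. ∎

Thus, for $\delta<1$ and fixed block size, a vanishing fraction $\varepsilon\gg p^{\delta-1}$ of anomalies drives DC to the maximal possible error. Our estimators tolerate any fixed fraction below one half.

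## 7. Limitations

We do not know how to compute $\hat S$ efficiently. The estimator $\tilde S$ runs in polynomial time only for fixed $r$, and it is much more expensive than DC. We leave open whether the minimax rate can be attained in polynomial time in the range $p/n+1/\lambda\ll\varepsilon\ll1$.
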